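\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\T}{^{\top}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Erd\H{o}s--Faudree--Rousseau problem for arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How few edges of a dense graph can lie in copies of a fixed graph $F$? Erd\H{o}s, Faudree and Rousseau studied this question for triangles and odd cycles. F\"uredi and Maleki posed it for every $F$, announced an asymptotic solution for $3$-chromatic graphs, and left higher chromatic numbers open. In this paper, we show that for every graph $F$ and every edge density, the minimum is attained asymptotically by a blow-up of a weighted graph with $O(\chi(F)^5)$ vertices. Hence the answer is a piecewise algebraic function of the density that can be computed exactly, and only finitely many functions occur for each chromatic number. We prove a corresponding theorem when the spectral radius is prescribed instead of the number of edges. We also obtain explicit answers. Firstly, we list the five values that occur just above the Mantel threshold for $3$-chromatic graphs. Secondly, we solve the spectral problem for a class of graphs containing every non-bipartite graph with a leaf. Finally, we show that for $k\ge2$, an $n$-vertex graph with spectral radius larger than that of $T_{n,2}$ has at least $(1/8-o(1))n^2$ edges in copies of $C_{2k+1}$. The constant $1/8$ is best possible, and this answers asymptotically a question of Li, Feng and Peng.
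\end{abstract}

{\bf Key words:} Extremal graph theory; supersaturation; symmetrization; spectral radius.

{\bf 2020 Mathematics Subject Classification.} 05C35; 05C50.

\section{Introduction}

A Tur\'an-type theorem gives the density at which a subgraph must appear. Let $T_{n,r}$ be the balanced complete $r$-partite graph on $n$ vertices. Mantel's theorem says that a graph with more edges than $T_{n,2}$ contains a triangle. More generally, by the Erd\H{o}s--Stone--Simonovits theorem, a graph $F$ with $\chi(F)=r+1$ appears once the number of edges exceeds $(\frac{r-1}{2r}+o(1))n^2$. Supersaturation describes what happens beyond this point. One may count the copies of $F$, or one may ask how much of the host graph they cover. This paper concerns the second question.

\subsection{Minimizing the number of $F$-edges}

An edge of $G$ is an {\it $F$-edge} if it belongs to a copy of $F$ in $G$. Let $h_F(n,m)$ be the least number of $F$-edges in an $n$-vertex graph with at least $m$ edges. Erd\H{o}s, Faudree and Rousseau \cite{EFR} proved that $h_{K_3}(n,\lfloor n^2/4\rfloor+1)=2\lfloor n/2\rfloor+1$. F\"uredi and Maleki \cite{FM} determined $h_{K_3}(n,m)$ up to $O(n)$, and Gruslys and Letzter \cite{GL} determined it exactly for large $n$.

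Longer odd cycles behave differently. The following result confirms a conjecture from \cite{EFR} for $k\ge3$. For $k=2$, it matches a counterexample of F\"uredi and Maleki.

\begin{theorem}[Grzesik--Hu--Volec \cite{GHV}]
Let $m=\lfloor n^2/4\rfloor+1$. Then $h_{C_5}(n,m)=(\frac{2+\sqrt2}{16}+o(1))n^2$, and $h_{C_{2k+1}}(n,m)=(\frac29+o(1))n^2$ for every fixed $k\ge3$.
\end{theorem}

The general problem is due to F\"uredi and Maleki \cite{FM}; see also the closing remarks of \cite{GHV}.

\begin{problem}[F\"uredi--Maleki]\label{prob-FM}
Given a graph $F$ and a real number $\alpha$, determine $h_F(n,\alpha n^2)$ asymptotically.
\end{problem}

The edges that are not $F$-edges form an $F$-free graph, so the problem is trivial for bipartite $F$. F\"uredi and Maleki announced a solution for $\chi(F)=3$ in a manuscript that, to our knowledge, has not appeared. The case $\chi(F)\ge4$ is recorded as open in \cite{FM,GHV}.

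\subsection{Spectral extremal graph problems}

Let $\lambda(G)$ be the spectral radius of the adjacency matrix of $G$. Since $\lambda(G)\ge 2e(G)/n$, a lower bound on $\lambda(G)$ is a weaker hypothesis than the corresponding lower bound on $e(G)$. Spectral forms of Tur\'an's theorem were proved by Wilf \cite{Wilf} and Nikiforov \cite{Nik}. Spectral counting results go back to Bollob\'as and Nikiforov \cite{BN} and to Ning and Zhai \cite{NZ}. For recent work on books, cliques, odd cycles and triangular edges, see \cite{CL,CLT,LLN,ZYZZ}. The starting point of this paper is the following theorem.

\begin{theorem}[Li--Feng--Peng \cite{LFP}]
If $n\ge5432$, $\lambda(G)\ge\lambda(T_{n,2})$ and $G\ne T_{n,2}$, then the $n$-vertex graph $G$ has at least $2\lfloor n/2\rfloor-1$ edges in triangles.
\end{theorem}

Li, Feng and Peng closed their paper by asking for the analogous minimum for larger cliques and for longer odd cycles. Accordingly, let $h^*_F(n,\lambda)$ be the least number of $F$-edges in an $n$-vertex graph with spectral radius at least $\lambda$.

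\section{Main results}

Throughout the paper, $F$ is a fixed graph with $f$ vertices, none of them isolated, and $\chi(F)=r+1\ge3$.

\subsection{Extremal structures of bounded size}

A {\it template} $H=(R,B,w)$ on a finite set $V$ consists of
\begin{itemize}
\item a symmetric $0/1$ matrix $R$ with zero diagonal;
\item a symmetric matrix $B$ with entries in $[0,1]$, such that $R_{ij}B_{ij}=0$ for all $i,j$;
\item non-negative weights $w_i$ with sum $1$.
\end{itemize}
A pair $ij$ is a {\it red edge} if $R_{ij}=1$ and a {\it blue edge} if $B_{ij}>0$. Blue loops are allowed. We put $A=R+B$ and
\[ e(H)=\tfrac12w\T Aw,\qquad \beta(H)=\tfrac12 w\T Bw. \]
Let $\lambda(H)$ be the largest eigenvalue of the matrix $(A_{ij}\sqrt{w_iw_j})$. The template is {\it admissible} if no homomorphism from $F$ to its underlying graph maps an edge of $F$ onto a red edge. In a blow-up of an admissible template, the edges that come from red edges are not $F$-edges.

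Our first theorem reduces Problem \ref{prob-FM}, for every $F$, to a finite optimization.

\begin{theorem}\label{thm-edge}
Let $\frac{r-1}{2r}<\alpha<\frac12$. Then $h_F(n,\alpha n^2)=(\varphi_F(\alpha)+o(1))n^2$, where
\[ \varphi_F(\alpha)=\min\{\beta(H): H\text{ is admissible},\ |V(H)|\le250r^5,\ e(H)\ge\alpha\}. \]
\end{theorem}

The bound on $|V(H)|$ does not depend on the order of $F$, on $\alpha$, or on the desired accuracy. The second theorem is the spectral counterpart.

\begin{theorem}\label{thm-spec}
Let $1-\frac1r<\rho<1$. Then $h_F^*(n,\rho n)=(\psi_F(\rho)+o(1))n^2$, where
\[ \psi_F(\rho)=\min\{\beta(H): H\text{ is admissible},\ |V(H)|\le10^5f^7,\ \lambda(H)\ge\rho\}. \]
\end{theorem}

Both functions are non-decreasing. We define the {\it thresholds}
\[ c(F)=\lim_{\alpha\downarrow (r-1)/(2r)}\varphi_F(\alpha),\qquad c^*(F)=\lim_{\rho\downarrow1-1/r}\psi_F(\rho). \]

\begin{corollary}\label{cor}
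The functions $\varphi_F$ and $\psi_F$ are piecewise algebraic with finitely many pieces, and the numbers $c(F)$ and $c^*(F)$ are algebraic. There is an algorithm that computes all of them exactly from $F$. For each $r$, only finitely many different functions $\varphi_F$ occur among all graphs $F$ of chromatic number $r+1$.
\end{corollary}

Exact descriptions of this kind cannot be taken for granted: the validity of linear inequalities between subgraph densities is undecidable \cite{HN}. Corollary \ref{cor} is closer in spirit to the algorithmic solution of extremal digraph problems \cite{BES} and to the classification of chromatic thresholds \cite{ABGKM}.

\subsection{Explicit answers}

A vertex is {\it loose} in a proper coloring if all its neighbors have the same color. For example, a leaf is loose in every proper coloring.

\begin{theorem}\label{thm-loose}
Suppose that some proper $(r+1)$-coloring of $F$ has a loose vertex. Then $\psi_F(\rho)=\rho^2/2$ for all $1-\frac1r<\rho<1$. Moreover,
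\[ \varphi_F(\alpha)\ge\alpha-\frac{r-1}{2r}\,z^2,\qquad\text{where } z=\frac{1-\sqrt{1-r+2r\alpha}}{r}. \]
Equality holds if every edge of $F$ has an end that lies in a $K_{r+1}$.
\end{theorem}

For $r=2$ we list all thresholds. In view of the announcement in \cite{FM}, we claim no priority for the values $c(F)$ below.

\begin{theorem}\label{thm-three}
Let $\chi(F)=3$. Then $c(F)$ and $c^*(F)$ are given by the first row that applies.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clccc}
 & Condition on $F$ & $c(F)$ & $c^*(F)$ & Example\\ \hline
1 & no $3$-coloring has a loose vertex & $0$ & $0$ & $K_3$\\
2 & no $3$-coloring has two adjacent loose vertices & $3/16$ & $1/8$ & $K_3$ with a leaf\\
3 & every vertex is on a closed walk of length $5$ & $(2+\sqrt2)/16$ & $1/8$ & $C_5$\\
4 & no component is bipartite & $2/9$ & $1/8$ & $C_7$\\
5 & all other graphs & $1/4$ & $1/8$ & $K_3\cup K_2$
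\end{tabular}
\end{center}
\end{theorem}

For odd cycles, the spectral result holds at the exact threshold. This gives the asymptotic answer to the last problem of \cite{LFP}.

\begin{theorem}\label{thm-cycle}
Fix $k\ge2$. Every $n$-vertex graph $G$ with $\lambda(G)>\lambda(T_{n,2})$ has at least $\frac12\lambda(G)^2-o(n^2)$ edges in copies of $C_{2k+1}$. In particular, the least possible number of such edges is $(\frac18+o(1))n^2$.
\end{theorem}

The constant $1/8$ is attained by $K_{\lfloor n/2\rfloor+2}$ together with isolated vertices. So the difference between $C_5$ and the longer odd cycles disappears under the spectral condition.

\subsection{Our approach}

\noindent{\bf Our approach.}
F\"uredi and Maleki \cite{FM} showed how to symmetrize with respect to two quadratic forms at once, by moving weight among three pairwise non-adjacent vertices; see also \cite{GL}. This is our starting point. It bounds the independence number of an optimal template but not its order. We move weight along further directions, in which one form is concave and the other is convex, and these directions remain available in the presence of a Perron vector. They force the template to consist of a bounded set and two cliques with nested neighborhoods. A similar nested structure occurs in graphs with only two non-negative eigenvalues \cite{Ob}. Finally, we compress the two cliques.

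\medskip\noindent{\bf Organization.}
Section \ref{sec3} passes between graphs and templates. Section \ref{sec4} develops the symmetrization. Theorems \ref{thm-edge} and \ref{thm-spec} are proved in Section \ref{sec5}, and the explicit results in Section \ref{sec6}.

\medskip\noindent{\bf Notation.}
For a vector $y$ and a set $S$, we write $y(S)=\sum_{i\in S}y_i$, and $y_S$ is the restriction of $y$ to $S$. The entrywise product is denoted by $u\circ x$, and $\one_i$ is the $i$th unit vector. We write $e(S)$ and $e(S,S')$ for the numbers of edges inside $S$ and between $S$ and $S'$. A template is {\it simple} if $B$ is a $0/1$ matrix with zero diagonal.

\section{Preliminaries}\label{sec3}

We use three standard results.
\begin{itemize}
\item The Motzkin--Straus inequality \cite{MS}: if $A$ is the adjacency matrix of a $K_{q+1}$-free graph on $V$ and $y\ge0$, then $y\T Ay\le(1-\frac1q)y(V)^2$. In particular, the spectral radius is at most $(1-\frac1q)|V|$.
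\item The Erd\H{o}s--Szekeres bound: a graph with no $K_{r-1}$ and no three independent vertices has fewer than $\binom r2$ vertices.
\item The Sauer--Shelah lemma \cite{Sauer}: if a family of subsets of $Y$ has at most three different traces on every pair of elements, then it has at most $|Y|+1$ members.
\end{itemize}

\subsection{From graphs to templates}

We regard a red-blue graph on $n$ vertices as a simple template with all weights $1/n$.

\begin{lemma}\label{lem-clean}
Let $G$ be an $n$-vertex graph. Color its $F$-edges blue and its other edges red. One can delete $o(n^2)$ edges so that the remaining colored graph $G'$ is admissible. Moreover, $\lambda(G')\ge\lambda(G)-o(n)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and apply the two-color regularity lemma \cite{KS}, with a regularity parameter much smaller than $\delta$ and with at least $1/\delta$ clusters. Delete the edges that meet the exceptional set, lie inside a cluster, or lie in an irregular pair. Also delete every edge whose color has density less than $\delta$ in its pair. This removes $O(\delta n^2)$ edges.

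Let $\phi:F\to G'$ be a homomorphism. For large $n$, the embedding lemma gives a copy of $F$ in $G$ in which each vertex $u$ lies in the cluster of $\phi(u)$, and each edge $uu'$ has the color of $\phi(u)\phi(u')$. All edges of this copy are blue, so $\phi$ uses no red edge. Now let $\delta\to0$ slowly. The last assertion holds because a graph with $m$ edges has spectral radius at most $\sqrt{2m}$.
\end{proof}

\begin{lemma}\label{lem-red}
Let $H$ be admissible.
\begin{enumerate}
\item[(i)] No homomorphism from $K_{r+1}$ to $H$ uses a red edge.
\item[(ii)] If $H$ is simple and some proper $(r+1)$-coloring of $F$ has a loose vertex, then no end of a red edge lies in a $K_{r+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By permuting colors, we can map $F$ to $K_{r+1}$ so that any prescribed edge is used. This proves (i). For (ii), let $yz$ be red and let $y$ lie in an $(r+1)$-clique. Let $u$ be loose. Map the color classes of $F$ to the vertices of the clique, sending the color of $N(u)$ to $y$, and then move $u$ to $z$. This homomorphism uses $yz$, a contradiction.
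\end{proof}

\subsection{From templates to graphs}

\begin{lemma}\label{lem-blow}
Let $H$ be admissible, let $\frac{r-1}{2r}<\alpha<\frac12$ and let $1-\frac1r<\rho<1$. If $e(H)\ge\alpha$, then $h_F(n,\alpha n^2)\le(\beta(H)+o(1))n^2$. If $\lambda(H)\ge\rho$, then $h_F^*(n,\rho n)\le(\beta(H)+o(1))n^2$.
\end{lemma}

\begin{proof}
We may assume that all weights are positive. Take classes of sizes $w_in+O(1)$, and join each pair of vertices from classes $i$ and $j$ independently with probability $A_{ij}$. With high probability, the resulting graph has $(e(H)+o(1))n^2$ edges, spectral radius at least $(\lambda(H)-o(1))n$, and at most $(\beta(H)+o(1))n^2$ $F$-edges. This proves the lemma when the hypothesis is strict.

Suppose that equality holds and that $Aw$ is not a constant vector. Then an arbitrarily small change of the weights makes the hypothesis strict. For $e(H)$, move weight towards a vertex with larger $(Aw)_i$. For $\lambda(H)$, take $x\ge0$ with $A(w\circ x)=\lambda(H)x$, scaled so that $y=w\circ x$ has sum $1$. Then
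\[ \lambda(H)=\frac{y\T Ay}{\sum_i y_i^2/w_i}. \]
Since $x\ne\one$, the denominator exceeds $1$. It is convex in $w$ and equals $1$ at $w=y$. So it decreases strictly when $w$ is moved towards $y$ with $y$ fixed, and $\lambda(H)$ increases.

Finally, suppose that $Aw$ is constant. Its entries equal $2e(H)=\lambda(H)>1-\frac1r$. So any $r$ vertices have a common neighbor, and every edge extends to a homomorphic image of $K_{r+1}$. By Lemma \ref{lem-red}, there is no red edge, and $\beta(H)=e(H)=\lambda(H)/2$. Now any graph with $\lceil\alpha n^2\rceil$ edges gives the first bound, and a clique of order $\lceil\rho n\rceil+1$ gives the second.
\end{proof}

\section{The symmetrization method}\label{sec4}

We treat edges and spectral radius together. Fix $a>0$. For a template $H$ and a positive vector $x$, put
\[ \Phi(H,x)=\sum_{i,j}A_{ij}w_iw_jx_ix_j-a\sum_iw_ix_i^2. \]
The pair $(H,x)$ is {\it feasible} if $\Phi(H,x)\ge0$. Feasibility implies $\lambda(H)\ge a$. For $x=\one$, it means that $2e(H)\ge a$.

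\subsection{Moving weight}

\begin{lemma}\label{lem-move}
Let $(H,x)$ be feasible, with all weights positive. Let $W$ be a subspace of $\mathbb R^V$ of dimension at least $2$ such that every $u\in W$ satisfies
\begin{equation}\label{eq-move}
u(V)=0,\qquad u\T Bu\le0,\qquad (u\circ x)\T A(u\circ x)\ge0.
\end{equation}
Then we can change $w$ by a vector of $W$ so that some weight becomes zero, the pair remains feasible, and $\beta$ does not increase.
\end{lemma}

\begin{proof}
Choose a nonzero $u\in W$ with $u\T Bw=0$. The numbers $t$ with $w+tu\ge0$ form a bounded closed interval containing $0$. Along this interval, $\beta$ never exceeds its value at $t=0$, and $\Phi$ is convex in $t$. So one of the two endpoints works.
\end{proof}

Let $(H,x)$ be feasible, with $H$ simple. Among all weight vectors that keep the pair feasible and do not increase $\beta$, choose one with the smallest support. Then delete the vertices of weight zero. We call the resulting pair {\it reduced}. This operation preserves admissibility. By Lemma \ref{lem-move}, a reduced pair has no subspace $W$ of dimension at least $2$ satisfying (\ref{eq-move}).

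\begin{lemma}\label{lem-forb}
If $(H,x)$ is reduced, then $H$ contains none of the following as an induced subgraph:
\begin{enumerate}
\item[(a)] three independent vertices;
\item[(b)] a $4$-cycle with all edges blue;
\item[(c)] two disjoint blue copies of $K_4$ joined by a red perfect matching.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we find a subspace $W$ supported on the given subgraph. For (a), take all vectors with sum zero. Both quadratic forms vanish on them.

For (b), let $P$ and $Q$ be the two non-adjacent pairs. Let $W$ be defined by $u(P)+u(Q)=0$ and $(u\circ x)(P)=(u\circ x)(Q)$. Then
\[ u\T Bu=-2u(P)^2\le0,\qquad (u\circ x)\T A(u\circ x)=2(u\circ x)(P)^2\ge0. \]

For (c), let the cliques be $P=\{p_1,\dots,p_4\}$ and $Q=\{q_1,\dots,q_4\}$, with red edges $p_iq_i$. Let $W$ be defined by the six equations $u(P)=u(Q)=0$ and $u_{p_i}x_{p_i}=u_{q_i}x_{q_i}$ for $1\le i\le4$. Then $u\T Bu=-\|u\|^2\le0$, and
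\[ (u\circ x)\T A(u\circ x)=(u\circ x)(P)^2+(u\circ x)(Q)^2-\sum_{i=1}^4(u_{p_i}x_{p_i}-u_{q_i}x_{q_i})^2\ge0. \]
In all three cases $\dim W\ge2$.
\end{proof}

\subsection{The structure of reduced templates}

\begin{proposition}\label{prop-structure}
Let $(H,x)$ be reduced, where $H$ is admissible and has a red edge. Then there are a partition $V=Y\cup K_1\cup K_2$ and a set $E\subseteq K_1\cup K_2$ with the following properties.
\begin{enumerate}
\item[(i)] $|Y|<13r^2$ and $|E|\le169r^5$.
\item[(ii)] The sets $K_1$ and $K_2$ are cliques, and $K_1\cup K_2$ spans no red edge. Both ends of every red edge lie in $Y\cup E$.
\item[(iii)] For $i=1,2$, the vertices of $K_i\setminus E$ have at most $13r^2$ different neighborhoods in $Y$.
\item[(iv)] There is a linear order $\prec$ on $K_1\cup K_2$ such that $p\in K_1$ and $q\in K_2$ are adjacent if and only if $q\prec p$.
\end{enumerate}
\end{proposition}

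\begin{proof}
By Lemma \ref{lem-red}(i), a clique containing a red edge has at most $r$ vertices. We use this fact repeatedly.

Fix a red edge $yz$. The common neighborhood of $y$ and $z$ contains no $K_{r-1}$ and no three independent vertices, so it has fewer than $\binom r2$ vertices. Put these vertices, together with $y$ and $z$, into $Y$. Let $K_1$ consist of the remaining vertices that are not adjacent to $y$, and let $K_2$ be the rest. No vertex of $K_2$ is adjacent to $z$. By Lemma \ref{lem-forb}(a), both sets are cliques. If some $K_i$ contains a red edge, then $|K_i|\le r$, and we move all of $K_i$ into $Y$.

Consider the red edges between $K_1$ and $K_2$. Each end of such an edge has at most $r-1$ neighbors in the opposite clique. Say that two such edges $pq$ and $p'q'$, with $p,p'\in K_1$, {\it conflict} if $pq'$ or $p'q$ is an edge. Each of them conflicts with at most $2(r-1)^2$, counting itself. If there were more than $6(r-1)^2$ of them, we could greedily choose four with no conflict between any two. This contradicts Lemma \ref{lem-forb}(c). Move the ends of all these red edges into $Y$. Now $K_1\cup K_2$ spans no red edge, and
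\[ |Y|+1\le\binom r2+2+2r+12(r-1)^2\le13r^2. \]

Let $E$ consist of the vertices of $K_1\cup K_2$ that are joined to $Y$ by a red edge, or are adjacent to both ends of a red edge inside $Y$. A vertex of $Y$ with a red edge to $K_i$ has at most $r-1$ neighbors in $K_i$. The ends of a red edge inside $Y$ have at most $r-2$ common neighbors in $K_i$. Hence
\[ |E|\le2(r-1)|Y|+2(r-2)\binom{|Y|}2\le r|Y|(|Y|+1)\le169r^5. \]
This proves (i) and (ii).

For (iii), take distinct $v,v'\in Y$, and consider the traces on $\{v,v'\}$ of the neighborhoods of the vertices in $K_i\setminus E$.
\begin{itemize}
\item If $vv'$ is not an edge, then the empty trace is missing, by Lemma \ref{lem-forb}(a).
\item If $vv'$ is red, then the trace $\{v,v'\}$ is missing, by the definition of $E$.
\item If $vv'$ is blue, then $\{v\}$ and $\{v'\}$ do not both occur, by Lemma \ref{lem-forb}(b).
\end{itemize}
So the Sauer--Shelah lemma gives at most $|Y|+1$ neighborhoods.

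Finally, if two vertices of $K_1$ had incomparable neighborhoods in $K_2$, we would find an induced blue $4$-cycle. So these neighborhoods form a chain under inclusion, which gives (iv).
\end{proof}

The {\it type} of a vertex of $K_i\setminus E$ is the index $i$ together with its neighborhood in $Y$. There are at most $26r^2$ types.

\section{Proofs of Theorems \ref{thm-edge} and \ref{thm-spec}}\label{sec5}

The upper bounds follow from Lemma \ref{lem-blow}. For the lower bounds, we show that a reduced template can be replaced by one of bounded order.

\begin{lemma}\label{lem-edge}
Let $(H,\one)$ be reduced, with $H$ admissible. Then there is an admissible template $H'$ with at most $250r^5$ vertices such that $e(H')=e(H)$ and $\beta(H')=\beta(H)$.
\end{lemma}

\begin{proof}
If $H$ has no red edge, take a single vertex with a loop of density $2e(H)$. Otherwise, apply Proposition \ref{prop-structure}.

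We claim that the vertices of $K_1$ have at most $8$ different neighborhoods in $K_2$. Suppose that $p_1,\dots,p_9\in K_1$ have neighborhoods $N_1\subsetneq\dots\subsetneq N_9$ in $K_2$. For $j\in\{1,4,7\}$, choose distinct $q_j,q_j'\in N_{j+2}\setminus N_j$, and put
\[ u^{j}=\one_{p_j}-\one_{p_{j+2}}-\one_{q_j}-\one_{q_j'}. \]
Let $M=J-A$, where $J$ is the all-ones matrix. The only non-edges in the support of $u^j$ are $p_jq_j$ and $p_jq_j'$. Hence $(u^j)\T Mu^j=4-4=0$. For $l\ne j$, each of $q_l$ and $q_l'$ is adjacent to both or neither of $p_j$ and $p_{j+2}$. It follows that $(u^j)\T Mu^l=0$. So the form of $M$ vanishes on the span of $u^1,u^4,u^7$. The vectors with sum zero in this span form a plane on which $u\T Bu=u\T Au=0$. This plane satisfies (\ref{eq-move}), a contradiction.

By the claim, the vertices of $K_2$ have at most $9$ different neighborhoods in $K_1$. Group the vertices of $(K_1\cup K_2)\setminus E$ by their type and their neighborhood in the opposite clique. There are at most $17\cdot13r^2$ groups. Each group is a blue clique that meets no red edge, and its vertices have the same neighbors outside it.

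Replace each group with more than $r$ vertices by one vertex carrying the total weight of the group. Give this vertex a blue loop whose density keeps $e$ and $\beta$ unchanged. The new template $H'$ is admissible. Indeed, given a homomorphism $F\to H'$, we can use a proper $(r+1)$-coloring of $F$ to distribute the preimage of each looped vertex over $r+1$ vertices of its group. This gives a homomorphism to $H$ that uses the same red edges. Finally,
\[ |V(H')|\le13r^2+169r^5+221r^3\le250r^5. \qedhere \]
\end{proof}

When $x$ is not constant, the plane used above is not available, and we compress the chain in another way.

\begin{lemma}\label{lem-spec}
Let $(H,x)$ be reduced, with $H$ admissible. Then there is an admissible template $H'$ with at most $10^5f^7$ vertices such that $\lambda(H')\ge a$ and $\beta(H')\le\beta(H)$.
\end{lemma}

\begin{proof}
If $H$ has no red edge, then $\lambda(H)^2\le2\beta(H)$. In this case, take a vertex of weight $\lambda(H)$ with a loop of density $1$, together with an isolated vertex. Otherwise, apply Proposition \ref{prop-structure}.

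We call the following vertices {\it special}: the vertices of $E$, the $f$ highest vertices of each type in $K_1$, and the $f$ lowest vertices of each type in $K_2$. Here height refers to $\prec$, and if a type has fewer than $f$ vertices, then all of them are special. There are at most $169r^5+26r^2f$ special vertices. They divide the other vertices of $K_1\cup K_2$ into intervals of $\prec$, which we call {\it segments}. Let $H^+$ be obtained from $H$ by adding, in blue, all missing edges and all loops inside every segment.

\medskip
{\bf Claim.} $H^+$ is admissible.

Let $\phi:F\to H^+$ be a homomorphism. For each vertex $u$ of $F$ that is mapped into a segment, move $u$ to a special vertex of the same type that is used by no other vertex of $F$. This is possible since such a type has $f$ special vertices. We check that the new map is a homomorphism to $H$.

Edges with an end mapped to $Y$ are preserved, since types are preserved. Edges mapped into one clique $K_i$ are preserved, since their ends now have distinct images. Consider an edge that $\phi$ maps to $pq$, with $p\in K_1$ and $q\in K_2$. Images in $K_1$ only move up, and images in $K_2$ only move down. So the edge is preserved if $q\prec p$. Otherwise, $p$ and $q$ lie in one segment. Then the first image moves above that segment and the second moves below it, so the new images are adjacent in $H$.

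Vertices mapped to $Y\cup E$ do not move. So the new map uses every red edge used by $\phi$, and hence $\phi$ uses none. This proves the claim.

\medskip
We now return to $H$ and compress the segments one at a time. Let $X$ be a segment. Vertices of $X$ of the same type have the same neighbors outside $X$.

{\bf Step 1.} Choose $\theta>0$ and $\tau\in[0,1]$, and redefine $B$ on $X\times X$, including the diagonal, by
\[ B_{ij}=\begin{cases}1&\text{if }x_ix_j>\theta,\\ \tau&\text{if }x_ix_j=\theta,\\ 0&\text{if }x_ix_j<\theta.\end{cases} \]
We choose $\theta$ and $\tau$ so that $\beta$ is unchanged. The same total mass now lies on the pairs with the largest products $x_ix_j$, so $\Phi$ does not decrease.

{\bf Step 2.} Let $X_-$, $X_0$ and $X_+$ consist of the vertices of $X$ with $x_i^2<\theta$, $x_i^2=\theta$ and $x_i^2>\theta$, respectively. The set $X_-$ spans no edge and no loop. While it has at least three vertices, apply Lemma \ref{lem-move} to the vectors with sum zero supported on $X_-$, and delete the vertices of weight zero. At the end, $|X_-|\le2$.

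{\bf Step 3.} Group the vertices of $X_0$ by type. Group the vertices of $X_+$ by type and by their entries of $B$ towards $X_-$. The latter take at most $9$ patterns. Vertices in one group have identical rows in $B$, and they meet no red edge. Merge each group $C$ into one vertex, with weight $w(C)$ and with $x$-value $(w\circ x)(C)/w(C)$. This leaves $\beta$ and the first sum in $\Phi$ unchanged. By the Cauchy--Schwarz inequality, it does not increase the second sum.

At most $10\cdot26r^2+2\le262r^2$ vertices now remain in $X$. We have merged only vertices of equal type, and we have changed no entry of $B$ between different segments. So the same three steps apply to the next segment.

The underlying colored graph of the final template $H'$ is isomorphic to a subgraph of $H^+$, so $H'$ is admissible. The pair is still feasible, and $\beta$ has not increased. Since $r<f$,
\[ |V(H')|\le13r^2+(169r^5+26r^2f+1)(262r^2+1)\le10^5f^7. \qedhere \]
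\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm-edge} and \ref{thm-spec}}]
On a bounded number of vertices there are finitely many red-blue graphs with loops. For each admissible one, the possible choices of $w$, and of entries of $B$ supported on its blue edges, form a compact set of admissible templates. The functions $e$, $\beta$ and $\lambda$ are continuous on this set. Thus the minima defining $\varphi_F$ and $\psi_F$ are attained, and both functions are lower semicontinuous.

Let $G$ have $n$ vertices and $h$ $F$-edges, and let $G'$ be given by Lemma \ref{lem-clean}. As a template, $G'$ has $\beta\le h/n^2$.

If $e(G)\ge\alpha n^2$, then $(G',\one)$ is feasible for some $a=2\alpha-o(1)$. Pass to a reduced pair and apply Lemma \ref{lem-edge}. This gives $h/n^2\ge\varphi_F(\alpha-o(1))\ge\varphi_F(\alpha)-o(1)$.

If $\lambda(G)\ge\rho n$, then $(G',x)$ is feasible for some $a=\rho-o(1)$, where $x$ is a positive vector close to a non-negative eigenvector for $\lambda(G')$. Pass to a reduced pair and apply Lemma \ref{lem-spec}. This gives $h/n^2\ge\psi_F(\rho)-o(1)$.
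\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
The admissible red-blue graphs of bounded order can be listed from $F$. Given this list, the graphs of $\varphi_F$ and $\psi_F$, and the two thresholds, are defined by explicit first-order formulas over the reals with rational coefficients. The first two assertions follow by quantifier elimination \cite{BPR}. The function $\varphi_F$ depends only on which red-blue graphs with at most $250r^5$ vertices are admissible. For fixed $r$, there are finitely many such lists.
\end{proof}

\section{Proofs of Theorems \ref{thm-loose}, \ref{thm-three} and \ref{thm-cycle}}\label{sec6}

\subsection{Vertices outside cliques}

\begin{lemma}\label{lem-vertex}
Let $G$ be a graph with adjacency matrix $A$. Let $V(G)=T\cup Z$ be a partition such that no vertex of $Z$ lies in a $K_{r+1}$. Then every $y\ge0$ satisfies
\[ y\T Ay\le y(T)^2+(r-1)y(Z)^2. \]
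\end{lemma}

\begin{proof}
Suppose not. Choose $y\g0$ with sum $1$ that maximizes the left side minus the right side, and restrict $G$ to the support of $y$. Write $t=y(T)$, $z=y(Z)$ and $d_i=(Ay)_i$. Since the maximum is positive, the Lagrange conditions give $d_i>t$ for $i\in T$ and $d_i>(r-1)z$ for $i\in Z$.

We have $t^2+(r-1)z^2\ge1-\frac1r$. So by the Motzkin--Straus inequality, a largest clique $K$ has $q\ge r+1$ vertices, and $K\subseteq T$. Every vertex has at most $q-1$ neighbors in $K$, and every vertex of $Z$ has at most $r-1$. Hence
\[ qt<\sum_{i\in K}d_i\le(q-1)t+(r-1)z, \]
which gives $rz>1$.

Let $Q$ be a maximal clique containing a vertex of $Z$, so that $|Q|\le r$. No vertex is adjacent to all of $Q$, and therefore $\sum_{i\in Q}(1-d_i)\ge1$. On the other hand, $1-d_i<z$ for $i\in T$, and $1-d_i<1-(r-1)z<z$ for $i\in Z$. So the sum is less than $1-(r-1)z+(r-1)z=1$, a contradiction.
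\end{proof}

\begin{lemma}\label{lem-schur}
Let $G$ be an $n$-vertex graph with spectral radius $\lambda$. Let $Z$ be the set of vertices that lie in no $K_{r+1}$, let $\mu$ be the spectral radius of $G[Z]$, and let $m=e(G)-e(Z)$.
\begin{enumerate}
\item[(i)] If $\mu<\lambda$, then $\lambda^2\le2\gamma m$, where $\gamma=\max\{1,\frac{(r-1)\lambda}{r(\lambda-\mu)}\}$.
\item[(ii)] If $\lambda>(1-\frac1r)n$, then $|Z|<n/r$ and $m\ge\lambda^2/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $T=V(G)\setminus Z$. Let $A_T$, $A_Z$ and $C$ be the $T\times T$, $Z\times Z$ and $T\times Z$ blocks of the adjacency matrix. Let $x\ge0$ be an eigenvector for $\lambda$. Since $\mu<\lambda$, we may assume that $\|x_T\|=1$, and we have $x_Z=(\lambda I-A_Z)^{-1}C\T x_T$. Thus
\begin{equation}\label{eq-schur}
\lambda\le x_T\T A_Tx_T+\frac{\|C\T x_T\|^2}{\lambda-\mu}.
\end{equation}
Let $\sigma\in[0,1]$ be the maximum of $\sum_{i\in N(v)\cap T}x_i^2$ over $v\in Z$, with $\sigma=0$ if $Z$ is empty. By the Cauchy--Schwarz inequality, $\|C\T x_T\|^2\le\sigma\, e(T,Z)$.

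The set $N(v)\cap T$ is $K_r$-free for every $v\in Z$. Applying the Motzkin--Straus inequality on this set to the weights $x_i^2$, we get
\[ \sum_{i,j\in T}A_{ij}x_i^2x_j^2\le\xi^2,\qquad\text{where }\xi^2=1-\frac{\sigma^2}{r-1}. \]
Hence $x_T\T A_Tx_T\le\xi\sqrt{2e(T)}$. Put $s=\max\{1,\frac{r\sigma}{r-1}\}$. Multiplying (\ref{eq-schur}) by $\lambda$ and using the AM--GM inequality, we obtain
\[ \lambda^2\le\lambda\xi\sqrt{2e(T)}+\gamma s\,e(T,Z)\le\frac{\lambda^2\xi^2}{2s}+\gamma sm. \]
Since $0\le s-1\le\frac{\sigma}{r-1}$, we have $(s-1)^2\le1-\xi^2$. This is equivalent to $1-\frac{\xi^2}{2s}\ge\frac s2$, and (i) follows.

(ii) Suppose that $|Z|\ge n/r$. Replacing each vertex by $r$ independent copies, we may assume that $r$ divides $n$. Take $Z'\subseteq Z$ of size $n/r$, and let $T'$ be its complement. For a non-negative unit eigenvector $x$, Lemma \ref{lem-vertex} gives
\[ \lambda\le|T'|\,\|x_{T'}\|^2+(r-1)|Z'|\,\|x_{Z'}\|^2=\Bigl(1-\frac1r\Bigr)n, \]
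a contradiction. So $|Z|<n/r$. As $G[Z]$ is $K_{r+1}$-free, we get $\mu\le(1-\frac1r)|Z|<\lambda/r$. Thus $\gamma=1$ in (i).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-loose}}]
Let $G$ be an $n$-vertex graph, and let $G'$ be given by Lemma \ref{lem-clean}. Let $Z$ be the set of vertices that lie in no $K_{r+1}$ of $G'$. By Lemma \ref{lem-red}(ii), every red edge of $G'$ lies inside $Z$.

If $\lambda(G)\ge\rho n$, then Lemma \ref{lem-schur}(ii) gives at least $(\rho^2/2-o(1))n^2$ blue edges. A clique of order $\lceil\rho n\rceil+1$ attains this bound.

If $e(G)\ge\alpha n^2$, then $\zeta=|Z|/n$ is less than $1/r$ by Lemma \ref{lem-schur}(ii). Lemma \ref{lem-vertex} with $y=\one$ gives $2\alpha-o(1)\le(1-\zeta)^2+(r-1)\zeta^2$. The right side decreases on $[0,1/r]$ and equals $2\alpha$ at $\zeta=z$. So $\zeta\le z+o(1)$. By Tur\'an's theorem, there are at most $(\frac{r-1}{2r}z^2+o(1))n^2$ red edges.

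For the equality case, take vertices $z_1,\dots,z_r$ of weight $z/r$, vertices $p_1,\dots,p_r$ of weight $(r-1)z/r$, and a looped vertex of weight $1-rz$. For $i\ne j$, let $z_iz_j$ be red, and let $z_ip_j$ and $p_ip_j$ be blue. Join the looped vertex to every $p_i$ in blue. All blue densities are $1$. Then $2e(H)=(1-z)^2+(r-1)z^2=2\alpha$, and the red edges contribute $\frac{r-1}{2r}z^2$. The neighborhood of each $z_i$ is $(r-1)$-colorable. So no vertex of a $K_{r+1}$ in $F$ can be mapped to $z_i$, and the template is admissible.
\end{proof}

\subsection{Three-chromatic graphs}

\begin{proof}[{\bf Proof of Theorem \ref{thm-three}}]
In each construction below, $yz$ is the only red edge, all blue densities are $1$, and $\varepsilon>0$ tends to $0$. Each construction has $e(H)>1/4$, and hence $\lambda(H)>1/2$.

{\bf Row 1.} Take a triangle $ypq$ and a leaf $z$ adjacent to $y$. Give $y,p,q,z$ the weights $\frac12,\varepsilon,\varepsilon,\frac12-2\varepsilon$. Suppose that a homomorphism from $F$ sends a vertex to $z$. Identifying $z$ with $p$ then gives a $3$-coloring in which this vertex is loose. So the template is admissible. As $\beta\to0$, we get $c(F)=c^*(F)=0$.

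In all other rows, Theorem \ref{thm-loose} gives $c^*(F)=\frac18$ and $c(F)\ge\frac3{16}$.

{\bf Row 2.} The {\it house} consists of a $4$-cycle $yzqp$ and a vertex $v$ adjacent to $p$ and $q$. It is admissible if and only if no $3$-coloring of $F$ has two adjacent loose vertices. Indeed, if an edge of $F$ is mapped to $yz$, then identifying $y$ with $q$ and $z$ with $p$ gives a $3$-coloring in which both its ends are loose. Conversely, two adjacent loose vertices with colors $q$ and $p$ can be moved to $y$ and $z$. The weights $w_p=w_q=\frac14$, $w_y=w_z=\frac14-\varepsilon$ and $w_v=2\varepsilon$ give $c(F)\le\frac3{16}$.

{\bf Rows 3--5: upper bounds.} For row 3, take a path $zypv$ with a loop at $v$. The vertex $z$ is on no closed walk of length $5$, so the template is admissible. Give $z,y,p,v$ the weights $\frac{2-\sqrt2}4-\varepsilon,\frac14,\frac14+\varepsilon,\frac{\sqrt2}4$. Then $\beta\to\frac{2+\sqrt2}{16}$. For row 4, take the edge $yz$, with both weights $\frac16-\varepsilon$, and a separate looped vertex. This template is admissible, and $\beta\to\frac29$. The upper bound in row 5 is trivial.

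{\bf Rows 3--5: lower bounds.} As in Section \ref{sec5}, it suffices to consider an admissible $H$ with $e(H)>\frac14$ such that $(H,\one)$ is reduced. We bound its red density $e(H)-\beta(H)$ from above. The template $H$ contains a triangle. In row 5 it has no red edge: otherwise we could map a bipartite component of $F$ onto that edge, and the rest of $F$ into the triangle.

In rows 3 and 4, let $yz$ be red. By Lemma \ref{lem-red}(ii), the neighborhoods of $y$ and $z$ are independent. So by Lemma \ref{lem-forb}(a), $y$ has at most one further neighbor $p$, and $z$ has at most one further neighbor $q$. The remaining vertices form a clique $M$ that is completely joined to $p$ and $q$. Since $H$ has a triangle, $M$ is not empty. Since the house is not admissible, $pq$ is not an edge. Hence $|M|\ge2$, all vertices except $y$ and $z$ lie in triangles, and $yz$ is the only red edge.

The quantity $e(H)$ is linear under moving weight between $p$ and $q$, and this move does not change $w_yw_z$. So by symmetry we may assume that $q$ is absent. Put $d=w(M)$ and $u=\frac12-w_y$. The edges inside $M$ contribute at most $\kappa d^2$, where $\kappa=\frac12$ in general and $\kappa=\frac14$ if $|M|=2$. Then
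\[ \frac14<w_zw_y+w_yw_p+w_pd+\kappa d^2=\frac14-(d-u)^2-w_zd+\kappa d^2. \]
Therefore $w_z<2u-(1-\kappa)d-u^2/d$. This forces $u>0$ and $w_z<2(1-\sqrt{1-\kappa})u$. As $uw_y\le\frac1{16}$, we obtain
\[ w_yw_z<\frac{1-\sqrt{1-\kappa}}8. \]
For $\kappa=\frac12$, this bound is $\frac{2-\sqrt2}{16}$, which settles row 3.

In row 4, some vertex $v$ of $F$ is on no closed walk of length $5$. So the vertices at distance $1$ from $v$ form an independent set, and so do those at distance $2$. If $p$ is present and $|M|\ge3$, then we can map $v$ to $z$, these two sets to $y$ and $p$, and the rest of $F$ into $M$. This is impossible. So if $p$ is present, then $|M|=2$ and $w_yw_z<\frac{2-\sqrt3}{16}<\frac1{36}$. If $p$ is absent, then $\frac14<\frac14(1-d)^2+\frac12d^2$. This gives $d>\frac23$, and again $w_yw_z<\frac1{36}$. Hence $\beta(H)>\frac14-\frac1{36}=\frac29$.
\end{proof}

\subsection{Odd cycles at the exact threshold}

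\begin{proof}[{\bf Proof of Theorem \ref{thm-cycle}}]
Suppose that, for some $\eta>0$, there is a sequence of graphs $G$ with $n\to\infty$ and $\lambda=\lambda(G)>\lambda(T_{n,2})$ that have at most $\lambda^2/2-\eta n^2$ edges in copies of $C_{2k+1}$. Call these edges blue. Let $G'$ be given by Lemma \ref{lem-clean}, and write $\lambda'=\lambda(G')=\lambda-o(n)$. Let $Z$ be the set of vertices in no triangle of $G'$.

Since $k\ge2$, some $3$-coloring of $C_{2k+1}$ has a loose vertex. So all red edges of $G'$ lie inside $Z$. If $|Z|\le(\frac12+o(1))n$, then the spectral radius of $G'[Z]$ is at most $|Z|/2\le(\frac12+o(1))\lambda'$. In this case, Lemma \ref{lem-schur}(i) gives $\lambda^2/2-o(n^2)$ blue edges, a contradiction. Passing to a subsequence, we may assume that $|Z|\ge(\frac12+\eta')n$ for a fixed $\eta'>0$.

\medskip
{\bf Step 1: $G$ contains an almost complete, almost spanning, almost balanced bipartite subgraph.}
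Let $x\ge0$ be a unit eigenvector of $G'$ for $\lambda'$. Let $Z'\subseteq Z$ have size $\lfloor n/2\rfloor$. Let $P$ be the orthogonal projection onto the vectors that are constant on $Z'$ and constant on its complement. By Lemma \ref{lem-vertex},
\[ \lambda'\le x(Z')^2+x(V\setminus Z')^2\le\lceil n/2\rceil\,\|Px\|^2. \]
Hence $\lambda'=(\frac12+o(1))n$ and $\|x-Px\|=o(1)$. Apply this to two sets $Z'$ and $Z''$ such that $Z'\cap Z''$ and $Z''\setminus Z'$ both have linear size. Comparing the two projections on these sets shows that $\|x-n^{-1/2}\one\|=o(1)$. So $\|A(G')\one-\lambda'\one\|=o(n^{3/2})$, and all but $o(n)$ vertices have degree $(\frac12+o(1))n$ in $G'$.

Choose such a vertex in $Z$. Its neighborhood is an independent set of size $(\frac12+o(1))n$. Thus only $o(n^2)$ pairs between this set and its complement are non-adjacent. After discarding $o(n)$ vertices, we get disjoint sets $U_1$ and $U_2$ of size $(\frac12+o(1))n$ such that each vertex of either set is adjacent to all but $o(n)$ vertices of the other. Any vertex of $U_1$ is joined to any vertex of $U_2$ by a path of any fixed odd length at least $3$, and this path can avoid any bounded set of other vertices. Note also that $G$ has at most $(\frac18+o(1))n^2$ blue edges.

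\medskip
{\bf Step 2: the vertices of large degree span a bipartite graph.}
Let $L$ be the set of vertices of degree at most $0.4n$ in $G$. Then $L$ is disjoint from $U_1\cup U_2$, so $|L|=o(n)$.

Suppose that a vertex $v$ has neighbors $p\in U_1$ and $q\in U_2$. Almost every edge $p'q'$ with $p'\in U_1$ and $q'\in U_2$ lies on the $5$-cycle $vpq'p'q$. For $k\ge3$, replace $pq'$ by a path of length $2k-3$. This gives $(\frac14-o(1))n^2$ blue edges, which is too many. Hence the vertices outside $L$ split into two sets $V_1$ and $V_2$, where each vertex of $V_i$ has at least $0.39n$ neighbors in $U_{3-i}$ and none in $U_i$.

Suppose that $vv'$ is an edge inside $V_1$, and fix a neighbor $q'\in U_2$ of $v'$. Almost every edge $pq$ with $p\in U_1$ and $q\in U_2\cap N(v)$ lies on the $5$-cycle $pqvv'q'$. For $k\ge3$, replace $q'p$ by a path of length $2k-3$. This gives at least $0.19n^2$ blue edges, which is again too many. So $V_1$ is independent, and by symmetry so is $V_2$.

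\medskip
{\bf Step 3: the spectral radius is too small.}
Let $y\ge0$ be an eigenvector of $G$ for $\lambda$, with largest entry $y_v=1$. The degree of $v$ is at least $\lambda>0.4n$, so we may assume that $v\in V_1$. Then $y(V_2)\ge\lambda-|L|>0.4n$. Let $G^*$ be the complete bipartite graph with parts $V_1\cup L$ and $V_2$. It contains $G-L$, and therefore
\[ y\T A(G^*)y-y\T A(G)y\ge2\sum_{u\in L}y_u\bigl(y(V_2)-0.4n\bigr)\ge0. \]
Thus $\lambda\le\lambda(G^*)\le\lambda(T_{n,2})$, a contradiction.
\end{proof}

\section{Concluding remarks}

\subsection{Evaluating the optimum}

Theorems \ref{thm-edge} and \ref{thm-spec} reduce both problems to finite computations, but they do not give a closed formula for every $F$. In particular, Theorem \ref{thm-spec} covers the spectral problem for cliques from \cite{LFP} whenever $\lambda(G)\ge(1-\frac1r+\varepsilon)n$, but we have not evaluated the optimum in that case. Placing a small clique inside one part of $T_{n,r}$ shows that $c^*(K_{r+1})\le\binom{r-1}2/r^2$.

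\begin{problem}
Is $c^*(K_{r+1})=\binom{r-1}{2}/r^2$ for every $r\ge3$?
\end{problem}

\subsection{The number of extremal functions}

By Theorem \ref{thm-three}, the threshold $c(F)$ takes exactly five values on $3$-chromatic graphs. By Corollary \ref{cor}, it takes finitely many values for each chromatic number. The bound in Theorem \ref{thm-spec} depends on the order of $F$, so our proof does not give the same conclusion for the spectral radius.

\begin{problem}
How fast does the number of values of $c(F)$ grow with $\chi(F)$? Do only finitely many functions $\psi_F$ occur for each chromatic number?
\end{problem}

\end{document}
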